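\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}

\title{\bf Joule-Thomson inversion of AdS black holes in conformal gravity: charge, rotation and all even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Joule-Thomson inversion points of AdS black holes in conformal gravity. For static black holes we derive the Joule-Thomson coefficient at fixed massive spin-2 hair. We then prove that an isenthalpic curve has at most one inversion point, at which the temperature takes its global minimum. This holds in four dimensions for every charge and horizon topology except the neutral torus, and for the neutral hairy black holes of Weyl$^k$ gravity in every higher even dimension. Guo, Xie and Miao reported such a minimum in neutral four-dimensional examples, but along curves that violate the horizon condition. Once this condition is imposed, the inversion curves cross the isenthalpic curves and bound no forbidden region. In four dimensions there are exactly three inversion curves, which we determine. For rotating dyonic black holes we obtain a closed mass formula and a sharp threshold in the angular momentum. Up to the threshold there is no inversion, and above it there is exactly one, which is a temperature maximum.
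\end{abstract}

\tableofcontents

\section{Introduction}

When the cosmological constant is read as a pressure, the mass of an AdS black hole becomes an enthalpy~\cite{KRT}. A change of pressure at constant mass is then the analogue of the Joule-Thomson (JT) expansion of a gas. This process was first studied by \"Okc\"u and Ayd\i ner for charged~\cite{OA1} and rotating~\cite{OA2} black holes in Einstein gravity, and later in many other theories, see e.g.\ Refs.~\cite{Lan,MoLi}. In these examples the inversion point, where heating turns into cooling, is a maximum of the temperature on the isenthalpic curve.

Conformal gravity is a natural setting for the problem, because its cosmological constant is an integration constant and can be varied without changing the action. The thermodynamics of its static black holes~\cite{Riegert,Klemm} was established in Refs.~\cite{LPPV,LLLW}, and their phase structure in Refs.~\cite{XZ,XY}. Rotating dyonic black holes and their first law were obtained by Liu and L\"u~\cite{LL}. Static solutions exist in every even dimension~\cite{OR}, and their thermodynamics at fixed pressure has recently been worked out by Guajardo et al.~\cite{GGSO}.

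To our knowledge, the JT effect in this theory has been studied only by Guo, Xie and Miao~\cite{GXM}, for neutral spherical black holes in four dimensions. From plots at selected parameters they concluded that the inversion temperature is a \emph{minimum}. They also concluded that the inversion curve is tangent to the isenthalpic curves and bounds a forbidden region. As we explain in Sec.~\ref{sec:coef}, their curves do not satisfy the horizon condition, so neither conclusion has been established for black holes.

We show that the second conclusion fails, while the first is true in far greater generality. We prove it analytically for charged and topological black holes and in all even dimensions, and we locate exactly where it stops holding in four dimensions. We also determine which four-dimensional isenthalpic curves have an inversion point, in both the static and the rotating case.

Section~\ref{sec:thermo} puts the static solutions into a common form and derives the mass formula of the rotating ones. Section~\ref{sec:coef} gives the JT coefficient, Sec.~\ref{sec:min} proves the minimum property, Sec.~\ref{sec:curves} finds the inversion curves, and Sec.~\ref{sec:rot} treats rotation. We conclude in Sec.~\ref{sec:con}.

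\section{AdS black holes in conformal gravity and their thermodynamics}
\label{sec:thermo}

\subsection{Static black holes}

The four-dimensional theory $\mathcal L=\alpha\left(\frac12C^{\mu\nu\rho\sigma}C_{\mu\nu\rho\sigma}+\frac13F^{\mu\nu}F_{\mu\nu}\right)$ has the static solutions~\cite{Riegert,LLLW}
\begin{equation}
\dd s^2=-f\,\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Omega^2_\epsilon,\qquad
f=gr^2+\Xi r+c_0+\frac dr,\qquad g=\frac{8\pi P}{3},
\label{metric}
\end{equation}
subject to
\begin{equation}
c_0^2-3\Xi d=K,\qquad K=\epsilon^2+Q^2 .
\label{constraint}
\end{equation}
Here $\epsilon=1,0,-1$ is the horizon curvature, $Q$ is the charge parameter and $\Xi$ is the massive spin-2 hair. Thus $K>0$ except for the neutral torus. Reversing the sign of the Maxwell term gives $K=\epsilon^2-Q^2$, which can be negative.

By a black hole we mean a solution with $P>0$ for which the largest root $r_+$ of $f$ is positive and simple. Its temperature is $T=f'(r_+)/4\pi$, and its enthalpy, entropy and volume are~\cite{LLLW,XZ}
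\begin{equation}
H=\frac{\alpha}{24\pi}\left[\Xi(c_0-\epsilon)-16\pi Pd\right],\qquad
S=\frac\alpha6\left(\epsilon-c_0-\frac{3d}{r_+}\right),\qquad V=-\frac{\alpha d}{3}.
\label{HSV}
\end{equation}

In dimension $D=2k>4$ we take the Lagrangian to be a complete contraction of $k$ Weyl tensors. The neutral static solution has the same form of line element, with~\cite{OR,GGSO}
\begin{equation}
f=\tilde ar^2+2\epsilon\tilde br+\epsilon+\tilde c\,r^2\left|\frac1r+\tilde b\right|^{2+p},\qquad p=\frac1{k-1}.
\label{fD}
\end{equation}
We define $g=8\pi P/3$, $\Xi$ and $c_0$ by $f=gr^2+\Xi r+c_0+O(1/r)$. Another normalization of $P$ would only rescale the JT coefficient. For $D>4$ we always assume that $\Xi\neq0$, that the metric is not conformally flat ($\tilde c\ne0$), and that there is no branch singularity in the exterior ($1/r+\tilde b\neq0$ for $r_+\le r\le\infty$).

All these solutions can be treated together. Following Refs.~\cite{OR,GGSO} we pass to the conformal frame $\dd s^2/r^2$, and we put
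\begin{equation}
u=\frac1r,\qquad W(u)=u^2f,\qquad \psi=\epsilon-\tfrac12W''(u),\qquad z=\psi^{k-1}-\epsilon .
\end{equation}
The Weyl tensor is proportional to $\psi$. The Wald entropy is $S=\mathcal N\psi^{k-1}|_{r_+}$ with a constant $\mathcal N$, see Eq.~(62) of Ref.~\cite{GGSO}. In four dimensions $\mathcal N=\alpha/6$. The function $z$ is linear in $u$,
\begin{equation}
z=x+vu,\qquad y\equiv x+\frac{v}{r_+},
\end{equation}
so it runs from $x$ at infinity to $y$ at the horizon. For $D=4$ we have $x=-c_0$ and $v=-3d$. For $D>4$ we have $z+\epsilon=v(u+\tilde b)$ with $v\neq0$, and $\psi$, having a fixed sign, is a function of $z$.

Differentiation of $W$ gives $vW'(u)=-w'(z)$, where
\begin{equation}
w'(z)=z^2-K\quad(D=4),\qquad
w'(z)=2(z+\epsilon)\left(\frac{\psi}{1+p}-\epsilon\right)\quad(D>4).
\label{w}
\end{equation}
Hence $v^2W=w(y)-w(z)$, a form familiar from two-dimensional dilaton gravity~\cite{GKV}. With $\tau=4\pi T=-W'(1/r_+)$ we obtain
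\begin{equation}
v\tau=w'(y),\qquad v\,\Xi=-w'(x),\qquad v^2g=w(y)-w(x)\equiv\delta .
\label{state}
\end{equation}
For $v\ne0$, positivity of $P$ and of $f$ outside the horizon becomes the \emph{exterior condition}
\begin{equation}
w(z)<w(y)\quad\text{for all $z\neq y$ in the closed interval between $x$ and $y$.}
\label{ext}
\end{equation}
Conversely, a pair $x\neq y$ that obeys Eq.~\eqref{ext} and $w'(y)\ne0$ defines a black hole for each $r_+>0$.

Differentiating the last of Eqs.~\eqref{state} at fixed $K$ gives $2g\,\dd v+v\,\dd g=\tau\,\dd y+\Xi\,\dd x$. Equivalently,
\begin{equation}
\dd h=\tau\,\dd y+v\,\dd g-(x+\epsilon)\,\dd\Xi,\qquad h\equiv2gv-(x+\epsilon)\Xi .
\label{first}
\end{equation}
This is the first law, with
\begin{equation}
H=\frac{\mathcal Nh}{4\pi},\qquad S=\mathcal N(y+\epsilon),\qquad V=\frac{2\mathcal Nv}{3}.
\label{dict}
\end{equation}
For $D=4$ these are the quantities \eqref{HSV}. For $D>4$ we take Eq.~\eqref{dict} as the definition of the enthalpy. It is the integral of $T\,\dd S$ at fixed $P$ and $\Xi$, normalized to vanish at $\tilde c=0$ as in four dimensions.

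\subsection{Rotating black holes}

The four-dimensional black hole of Liu and L\"u~\cite{LL} has the Kerr-AdS form, with radial function
\begin{equation}
\Delta_r=(r^2+a^2)\left(1+\frac{r^2}{\ell^2}\right)-2mr+2nr^3,\qquad 12mn=q_e^2+q_m^2,\qquad \frac{1}{\ell^2}=\frac{8\pi P}3 .
\end{equation}
We consider the branch that contains Kerr-AdS, namely $m>0$ and $\zeta\equiv1-a^2/\ell^2>0$, and we take $\alpha>0$. In the normalization of Ref.~\cite{LL},
\begin{equation}
H=\frac{2\alpha(m+a^2n)}{\ell^2\zeta^2},\qquad
J=\frac{2\alpha a(m+\ell^2n)}{\ell^2\zeta^2},\qquad
S=\frac{2\pi\alpha}{\zeta}\left(1+\frac{r_+^2}{\ell^2}+2nr_+\right),
\end{equation}
and the electric and magnetic charges are $Q_{e,m}=-\alpha q_{e,m}/3\zeta$. It is shown there that $\dd H=T\,\dd S$ at fixed $J$, $Q_{e,m}$ and $P$.

We now eliminate the metric parameters in favor of
\begin{equation}
\sigma=\frac{S}{2\pi\alpha}-1,\qquad \beta=\frac{3(Q_e^2+Q_m^2)}{\alpha^2}=\frac{4mn}{\zeta^2},\qquad \gamma=\frac{J^2}{\alpha^2}.
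\end{equation}
Set $\ell=1$, $E=H/2\alpha$, $j=J/2\alpha$, $\omega=r_+^2+2nr_+$ and $Z=\omega+1+a^2$. Then $\zeta\sigma=\omega+a^2>0$ and $\zeta^2\sigma(1+\sigma)=\omega Z+a^2$. Therefore
\begin{align}
\zeta^4\left[\sigma E^2-(1+\sigma)j^2+\tfrac14\beta\sigma(1+\sigma)\right]
&=(m^2-a^2n^2)(\omega+a^2)-a^2(m+n)^2+mn(\omega Z+a^2)\nonumber\\
&=(m\omega-a^2n)(m+nZ).
\end{align}
The horizon condition reads $2mr_+=r_+^2Z+a^2$. It turns the two factors into $r_+(\omega Z+a^2)/2$ and $(\omega Z+a^2)/2r_+$, whose product is $\zeta^4\sigma^2(1+\sigma)^2/4$. Restoring $\ell$, we arrive at the mass formula
\begin{equation}
H^2=\frac{8\pi\alpha^2P}{3}\,R(\sigma),\qquad
R(\sigma)=\frac{1+\sigma}{\sigma}\left(\sigma^3+\sigma^2-\beta\sigma+\gamma\right).
\label{mass}
\end{equation}
For $\beta=0$ this is the Kerr-AdS formula of Ref.~\cite{CCK}, up to $\ell$-dependent rescalings and a shift of the entropy.

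\section{Joule-Thomson expansion}

For static black holes the JT coefficient is
\begin{equation}
\mu=\left(\frac{\partial T}{\partial P}\right)_{H,\Xi,Q}=\frac23\left(\frac{\partial\tau}{\partial g}\right)_{h,\Xi,K}.
\end{equation}
The hair is held fixed, as in Ref.~\cite{GXM}. The black hole cools during the expansion if $\mu>0$ and heats if $\mu<0$. An \emph{isenthalpic curve} is a connected component of the set of black holes with given $H$, $\Xi$ and $Q$, and an \emph{inversion point} is a zero of $\mu$.

\subsection{Two routes to the Joule-Thomson coefficient}
\label{sec:coef}

In Ref.~\cite{GXM} the isenthalpic curves are generated by varying $r_+$ at fixed $H$, $c_0$ and $d\neq0$. However, $c_0$ and $d$ fix $\Xi$ through Eq.~\eqref{constraint}, and $H$ then fixes $P$ through Eq.~\eqref{HSV}. The whole metric is thereby determined, so $r_+$ can vary only if $f(r_+)=0$ is abandoned.

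For example, Fig.~1 of Ref.~\cite{GXM} has $\epsilon=1$, $c_0=1/10$, $d=-1$ and the inversion point $(P,T)=(2.811,1.545)$. At this pressure $f\simeq23.55r^2+0.33r+0.1-1/r$. Its horizon is at $r_+\simeq0.340$ and has $T\simeq1.99$, so the quoted point is not a black hole with these parameters.

We must therefore let $c_0$ and $d$ vary. For $\Xi\ne0$ we use $(x,g)$ as coordinates on the space of states and write
\begin{equation}
\Delta=4gc_0-\Xi^2,\qquad \lambda=w''(y).
\end{equation}
Since $w''(x)=-2c_0$, Eqs.~\eqref{state} and \eqref{first} give, at fixed $\Xi$,
\begin{equation}
\dd v=\frac{2c_0}{\Xi}\dd x,\qquad v\,\dd\tau=\lambda\,\dd y-\tau\,\dd v,\qquad
\dd h=\frac\Delta\Xi\,\dd x+2v\,\dd g=\tau\,\dd y+v\,\dd g .
\label{diffs}
\end{equation}

\subsubsection{From the thermodynamic response functions}

Setting $\dd g=0$ in Eqs.~\eqref{diffs}, we find
\begin{equation}
\left(\frac{\partial\tau}{\partial x}\right)_g=\frac{\lambda\Delta-2c_0\tau^2}{v\tau\Xi},\qquad
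C_P=\frac{\mathcal Nv\tau\Delta}{\lambda\Delta-2c_0\tau^2},\qquad
T\left(\frac{\partial V}{\partial T}\right)_{P}=\frac{2c_0\tau^2\,V}{\lambda\Delta-2c_0\tau^2}.
\label{resp}
\end{equation}
The standard identity $\mu=[T(\partial V/\partial T)_P-V]/C_P$ then yields
\begin{equation}
\mu=\frac23\left(\frac{4c_0\tau}{\Delta}-\frac\lambda\tau\right).
\label{mu}
\end{equation}
In four dimensions, for any charge and topology, this is
\begin{equation}
\mu=\frac{32\pi c_0T}{32\pi c_0P-3\Xi^2}+\frac{c_0r_++3d}{3\pi r_+T}.
\end{equation}

\subsubsection{Directly along an isenthalpic curve}

For $v\Xi\ne0$ an isenthalpic curve is parametrized by $x$ in an interval, with $v=-w'(x)/\Xi$ and $g=[h+(x+\epsilon)\Xi]/2v$. Setting $\dd h=0$ in Eqs.~\eqref{diffs}, we get
\begin{equation}
\frac{\dd g}{\dd x}=-\frac{\Delta}{2v\Xi},\qquad \dd y=-\frac v\tau\,\dd g,\qquad
\frac{\dd\tau}{\dd x}=\frac{\lambda\Delta-4c_0\tau^2}{2v\tau\Xi}.
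\label{along}
\end{equation}
The ratio of the two derivatives reproduces Eq.~\eqref{mu}. The poles of $\mu$ at $\Delta=0$ are the stationary points of the pressure.

The stationary points of the temperature satisfy $\lambda\Delta=4c_0\tau^2$. At such a point none of $c_0$, $\lambda$, $\Delta$ vanishes. Otherwise we would have $c_0=0$, hence $\Delta=-\Xi^2\neq0$ and $\lambda=0$. This means $w''(x)=w''(y)$, which is impossible because $w''$ is strictly monotonic and $x\ne y$. The inversion points are thus exactly the stationary points of $\tau(x)$.

Two special cases occur in four dimensions. If $\Xi=0$, then $h=2gv$, so $\dd\tau/\dd g=\tau/g-\lambda/\tau$. Inserting $\tau=3gr_++c_0/r_+$ and $\lambda=6gr_+^2+4c_0$ gives
\begin{equation}
g\tau\frac{\dd\tau}{\dd g}=2g^2r_+^2+\left(gr_++\frac{c_0}{r_+}\right)^2>0 .
\end{equation}
A static black hole without hair therefore always cools. If $\Xi\neq0$ and $v=0$, then $c_0=\pm\sqrt K$, $h$ does not depend on $g$, and $\tau^2=\Xi^2-4gc_0=-\Delta$. Since $\dd h\neq0$ there, these states form isenthalpic curves of their own. They contain no inversion point if $K>0$. From now on $v\Xi\ne0$.

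\subsection{The inversion temperature as a global minimum}
\label{sec:min}

We introduce the functions
\begin{equation}
L=\frac{w'^2}{w''},\qquad \rho=\frac{w'w'''}{w''^2},\qquad A=2L-2w,\qquad B=L-2w,
\end{equation}
which satisfy
\begin{equation}
\dd L=(2-\rho)\,\dd w,\qquad \dd A=2(1-\rho)\,\dd w,\qquad \dd B=-\rho\,\dd w .
\label{dAB}
\end{equation}
By Eq.~\eqref{state} we have $v^2\Delta=2c_0[L(x)+2\delta]$ and $\lambda/\tau=v^2\tau/L(y)$. Equation~\eqref{mu} becomes
\begin{equation}
\frac{\dd\tau}{\dd g}=v^2\tau\,\frac{A(y)-B(x)}{L(y)\,[L(x)+2\delta]} .
\end{equation}
The inversion condition thus separates into a horizon term and an asymptotic term:
\begin{equation}
A(y)=B(x),\qquad\text{that is,}\qquad 2L(y)=L(x)+2\delta .
\label{inv}
\end{equation}
At such a point Eqs.~\eqref{along} give $\dd w(y)/\dd g=-v^2$ and $\dd w(x)/\dd g=-v^2L(x)/L(y)$. With Eq.~\eqref{dAB} we obtain
\begin{equation}
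\frac{\dd^2\tau}{\dd g^2}=\frac{\lambda^2}{\tau^3}\,\Gamma,\qquad
\Gamma=\rho(y)-1-\frac{\rho(x)L(x)}{2L(y)} .
\label{Gamma}
\end{equation}
If $w''$ has no zero between $x$ and $y$, we can also write Eq.~\eqref{inv} as
\begin{equation}
L(y)=B(x)-B(y)=\int_x^y\rho\,\dd w .
\label{invint}
\end{equation}

We now show that $\Gamma>0$ at every inversion point, provided that $D>4$, or $D=4$ and $K>0$. Neither Eq.~\eqref{ext}, Eq.~\eqref{inv} nor $\Gamma$ is affected by an affine change of $z$, or by a shift or positive rescaling of $w$. Define
\begin{equation}
\chi=\frac12\left(1+\frac z{\sqrt K}\right),\ \ \theta=1,\ \ p=1\quad(D=4);\qquad
\chi=\frac{\epsilon\psi}{1+p},\ \ \theta=\epsilon\quad(D>4,\ \epsilon=\pm1).
\end{equation}
Wherever $\chi$ has a fixed sign, $\phi=|\chi|^{1/p}$ is affine in $z$. In cases (i)--(iv) below we use $\phi$ as the variable, and primes refer to it. With $\nu=(1+p)\chi-1$ and $0<p\le1$, the potential can be normalized to
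\begin{equation}
w=\theta\phi^2\left(\frac{\chi}{2+p}-\frac12\right),\qquad w'=\theta\phi(\chi-1),\qquad w''=\theta\nu .
\label{wn}
\end{equation}
It follows that
\begin{gather}
\rho=\frac{p(1+p)\chi(\chi-1)}{\nu^2}=(1+p)s(1-s),\quad s\equiv\frac{\chi-1}{\nu},\qquad
\frac{\dd\rho}{\dd\chi}=\frac{p(1+p)[1-(1-p)\chi]}{\nu^3},\\
A=\frac{\phi^2\left[2(\chi-1)^2-p(1-p)(\chi-1)+p^2\right]}{(2+p)\,w''},\qquad
B=\frac{p\,\phi^2\chi(1+p-\chi)}{(2+p)\,w''}.
\label{ABn}
\end{gather}
Let $\chi_c=1/(1+p)$ be the zero of $w''$. We read off three facts:
\begin{itemize}
\item For $\chi<0$ and for $\chi>1$ we have $0<\rho\le(1+p)/4$.
\item For $0<\chi<1$ we have $\rho<0$, and $\rho$ increases strictly as $\chi$ moves away from $\chi_c$ on either side.
\item $A$ has the sign of $w''$, since the quadratic in its numerator has negative discriminant.
\end{itemize}
Let $\chi_x$ and $\chi_y$ be the values of $\chi$ at infinity and at the horizon. At an inversion point they differ from $0$, $1$ and $\chi_c$. If they are positive and lie on opposite sides of $1$, then Eq.~\eqref{ext} forces $\theta=1$. The following five cases are exhaustive.

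\paragraph{(i) Both values are negative, or both exceed 1.}
On either half-line $w$ is monotonic, $0<\rho<1$, and $A=B$ at the finite end, where $L=0$. By Eq.~\eqref{dAB}, $A$ and $B$ move away from this common value in opposite directions. Hence there is no inversion point. The same argument covers $D>4$ with $\epsilon=0$, where $|w'|\propto|z|^{1+p}$ and $\rho=p/(1+p)$.

\paragraph{(ii) Both are positive and lie on opposite sides of $\chi_c$.}
If $\chi_x>1$, then $\theta=1$ and $w(x)<w(y)<0$, so Eq.~\eqref{wn} gives $\chi_x<1+p/2$. Thus $0<\chi_x<1+p$ in any case, and $B(x)$ has the sign of $w''(x)$. Since $A(y)$ has the opposite sign, there is no inversion point.

\paragraph{(iii) Both lie in $(0,1)$, on the same side of $\chi_c$.}
From $x$ to $y$ we have $\dd w>0$ and $\rho<0$. Equation~\eqref{invint} requires $L(y)<0$, that is, $w''<0$. Then $\dd(w'^2)=2w''\dd w<0$. As $|w'|$ peaks at $\chi_c$, the path from $x$ to $y$ leads away from $\chi_c$, and $\rho$ increases along it. Eliminating $L(x)$ by Eq.~\eqref{inv} and using Eq.~\eqref{invint}, we find
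\begin{equation}
\Gamma=\rho(y)-\rho(x)+\frac1{|L(y)|}\int_x^y\left[\rho-\rho(x)\right]\dd w>0 .
\end{equation}
Such inversion points exist in every dimension and for both signs of $\theta$. Indeed, for fixed $y$ with $w''(y)<0$, the integral in Eq.~\eqref{invint} runs from $0$ to $-\infty$ as $\chi_x$ moves from $\chi_y$ to $\chi_c$.

\paragraph{(iv) Both exceed $\chi_c$ and lie on opposite sides of 1.}
Here $\theta=1$, $L(y)>0$ and $\rho w'\ge0$, so Eq.~\eqref{invint} requires $\chi_x<1<\chi_y$. We split the integral at $\chi=1$, where $L=0$. On the first part $|\rho|\le|\rho(x)|$, and $L$ decreases with $|\dd L|\ge2|\dd w|$. This part is therefore at most $-\rho(x)L(x)/2$. On the second part $0<s<1$, and differentiation of $\rho L=w'^3w'''/w''^3$ gives
\begin{equation}
\frac{(\rho L)'}{\rho w'}=3-3\rho-(1-p)s\ \ge\ 3-\frac{3(1+p)}4-(1-p)=\frac{5+p}{4}>1 .
\end{equation}
The second part is therefore less than $\rho(y)L(y)$. Adding the two bounds yields
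\begin{equation}
L(y)<-\tfrac12\rho(x)L(x)+\rho(y)L(y),
\end{equation}
which is the inequality $\Gamma>0$.

\paragraph{(v) The two values have opposite signs.}
This is possible only for $D=4$. In the original variable $z$, with $w=z^3/3-Kz$ and any real $K$,
\begin{gather}
6A(y)=2y^3+\frac{6K^2}{y},\qquad 6B(x)=-x^3+6Kx+\frac{3K^2}{x},\label{AB4}\\
8L(y)\,\Gamma=\left(\frac Kx-x\right)^3-\frac{2(y^2+K)(y^2-K)^2}{y^3}.\label{G4}
\end{gather}
Scale $K$ to $1$. The exterior contains the point $z=-1$, where $w$ attains its maximum over $z\le2$. Equation~\eqref{ext} thus requires $y>2$, and so $x<-1$ and $L(y)>0$. At an inversion point
\begin{equation}
\left(\frac1x-x\right)^3=6B(x)-3x-\frac6x+\frac1{x^3}>6B(x)=6A(y)>2y^3>\frac{2(y^2+1)(y^2-1)^2}{y^3},
\end{equation}
and again $\Gamma>0$.

\medskip
In all cases every stationary point of $\tau(x)$ is a strict local minimum. Two of them on the same curve would be separated by a local maximum, so there is at most one. Moreover, at an inversion point Eq.~\eqref{resp} gives $(\partial\tau/\partial x)_g=2c_0\tau/v\Xi\neq0$, so $(P,T)$ are local coordinates on the space of black holes. Since $\dd\mu/\dd P\ne0$ along the isenthalpic curve, the locus $\mu=0$ is a smooth curve transverse to it. We have proved our main result.

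\begin{quote}
\emph{Let $D=4$ with $K>0$, or let $D>4$ be even. Every isenthalpic curve of static black holes has at most one inversion point. At such a point $(\partial^2T/\partial P^2)_H>0$, and $T$ takes its strict global minimum on the curve. On the $T$--$P$ plane the inversion curve crosses the isenthalpic curve transversally, and black holes exist on both of its sides.}
\end{quote}

An expansion through an inversion point therefore always passes from cooling to heating. The tangency and the forbidden region described in Ref.~\cite{GXM} do not occur.

\subsection{Inversion curves on the $T$--$P$ plane in four dimensions}
\label{sec:curves}

Let $K>0$, and measure $x$ and $y$ in units of $\sqrt K$. Equations~\eqref{state} and \eqref{first} give
\begin{gather}
T=\frac{\Xi}{4\pi}\,\frac{y^2-1}{1-x^2},\qquad
P=\frac{\Xi^2}{8\pi\sqrt K}\,\frac{(y-x)(x^2+xy+y^2-3)}{(1-x^2)^2},\\
\eta\equiv\frac1{\sqrt K}\left(\frac{24\pi H}{\alpha\Xi}+\epsilon\right)=\frac{x^3+3x+2y^3-6y}{3(1-x^2)},
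\end{gather}
and the inversion condition is
\begin{equation}
2y^3+\frac6y=-x^3+6x+\frac3x .
\label{inv4}
\end{equation}
The right-hand side has derivative $-3(x^2-1)^2/x^2$ and falls from $+\infty$ to $-\infty$ on each half-line. Each $y\neq0$ thus determines one positive and one negative $x$. Cases (iv), (v) and (iii) select three curves, each parametrized by $y$, which we call I, II and III. The sign of $\Xi$ is that of $(1-x^2)(y-x)$. By transversality, $T$ and $\eta$ are strictly monotonic along each curve, so their ranges follow from the endpoints.

\paragraph{Curve I} has $y>1$ and $0<x<1$, and Eq.~\eqref{ext} reduces to $P>0$. At $P=0$ we have $x^2+xy+y^2=3$ and $L(x)=2L(y)$. For $\xi=y/x$ these give $\xi(\xi+2)^2=2(2\xi+1)^2$, or
\begin{equation}
\xi^3-4\xi^2-4\xi-2=0 .
\end{equation}
There is one positive root, $\xi\simeq4.900$, and it corresponds to
\begin{equation}
x_*=\sqrt{\frac3{1+\xi+\xi^2}}\simeq0.317,\qquad y_*=\xi x_*\simeq1.552,\qquad
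\frac{4\pi T}{\Xi}=\tau_*\equiv\frac{2\xi+1}{\xi+2}\simeq1.565 .
\end{equation}
The pressure is negative at $x=1/2$, where $y<1.3$, and positive for large $y$. The curve is therefore $y>y_*$. It starts at $\eta=-x_*$, and $T$ and $\eta$ diverge as $y\to\infty$.

\paragraph{Curve II} has $y>2$ and $x<-1$. At $y=2$ we have $x=-c$, where $c\simeq3.433$ is the positive root of $c^4-6c^2-19c-3=0$. There $4\pi T/|\Xi|=3/(c^2-1)\simeq0.278$ and $\eta=(c^2+c+4)/(3c+3)\simeq1.445$. As $y\to\infty$ we have $x^3=-2y^3+O(y)$, so $4\pi T/|\Xi|\to2^{-2/3}$ and $\eta\to0$.

\paragraph{Curve III} has $-1<y<x<0$. Every $y\in(-1,0)$ occurs, because $A(y)<B(y)$ there. As $y\to0$ we have $x\simeq y/2$, so $4\pi T/|\Xi|\to1$ and $\eta\to0$. As $y\to-1$ we have $3(1+y)^2\simeq(1+x)^3$, so $T\to0$ and $\eta\to1$.

\medskip
Table~\ref{tab} collects the result. On all three curves Eq.~\eqref{resp} gives $C_P=\alpha\sqrt K\,(y^2-1)/6y$, which is positive for $\alpha>0$. The parameter range plotted in Ref.~\cite{GXM}, $0<c_0<1$ and $d<0$, has $\Xi>0$ and $x<0$. It contains no inversion point.

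\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline
curve & hair & $V/\alpha$ & range of $4\pi T_{\rm inv}/|\Xi|$ & range of $\eta$\\
\hline
I & $\Xi>0$ & positive & $(1.565,\ \infty)$ & $(-0.317,\ \infty)$\\
II & $\Xi<0$ & positive & $(0.278,\ 2^{-2/3})$ & $(0,\ 1.445)$\\
III & $\Xi<0$ & negative & $(0,\ 1)$ & $(0,\ 1)$\\
\hline
\end{tabular}
\caption{All static inversion curves for $D=4$ and $K>0$. Each value of the reduced enthalpy $\eta$ in the last column occurs exactly once on the curve. The decimals stand for the algebraic numbers defined in the text.}
\label{tab}
\end{table}

For $\Xi>0$ the black holes have a critical point, whose temperature in Eq.~(34) of Ref.~\cite{XZ} simplifies to $T_c=(5+2\sqrt6)\,\Xi/4\pi$. Hence
\begin{equation}
\frac{\inf T_{\rm inv}}{T_c}=(5-2\sqrt6)\,\tau_*\simeq0.158,
\end{equation}
independently of the charge, hair, topology and coupling. The corresponding ratio for charged AdS black holes in Einstein gravity is $1/2$~\cite{OA1}.

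The condition $K>0$ cannot be relaxed. For $K=0$, Eq.~\eqref{AB4} gives the inversion condition $x^3+2y^3=0$, while $h+\epsilon\Xi=-\Xi(x^3+2y^3)/3x^2$. The inversion points then fill an entire isenthalpic curve. As for an ideal gas, it is an isotherm, with $4\pi T=2^{-2/3}|\Xi|$.

For $K<0$ the potential $w$ is increasing, so every pair $x<y$ is a black hole. For $y>0$ we have $A(y)>B(y)$ and $B(0^+)=+\infty$, so there is an inversion point with $0<x<y$. If $y^2\ge|K|$, Eq.~\eqref{G4} gives $\Gamma<0$, and this point is a temperature maximum. \emph{In four dimensions the minimum property thus holds if and only if $K>0$.}

\subsection{Isenthalpic process of rotating black holes}
\label{sec:rot}

The rotating family has no independent hair~\cite{LL}, so we hold $H$, $J$ and the charges fixed. The mass formula \eqref{mass} and the first law give
\begin{equation}
P=\frac{3H^2}{8\pi\alpha^2R},\qquad T=\frac{H}{4\pi\alpha}\frac{R'}{R},\qquad
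\mu=\frac TP\left(1-\frac{RR''}{R'^2}\right),
\label{rotmu}
\end{equation}
so $\mu$ has the sign of $-(\ln R)''$. The function
\begin{equation}
R=\sigma^3+2\sigma^2+(1-\beta)\sigma+\gamma-\beta+\frac\gamma\sigma
\end{equation}
is strictly convex for $\sigma>0$. The conditions $R>0$ and $R'>0$, which every black hole satisfies, therefore define a half-line $\sigma>\sigma_0$.

For $J\ne0$ every point of this half-line is a black hole. To see this, take $\ell=1$, $j>0$ and $E=\sqrt R/2$, and invert the definitions of $E$, $j$ and $\beta$:
\begin{equation}
a+\frac1a=\frac{E^2+j^2+\beta/4}{Ej},\qquad m=\zeta(E-aj),\qquad n=\zeta\left(\frac ja-E\right).
\end{equation}
These equations determine $0<a<1$, $m>0$ and $n\ge0$ as continuous functions of $\sigma$. (For $\beta=0$ one uses $E>j$, which follows from $R>\gamma$.) For large $\sigma$ we have $m\to\infty$ and $a,n\to0$, so a nondegenerate horizon exists. Whenever it exists, its entropy is the one given by $\sigma$, since $R$ is one-to-one on the half-line. As $\Delta_r$ is convex for $r>0$ and $\Delta_r(0)>0$, the horizon can disappear only by becoming degenerate. That would require $T\to0$, which does not happen for $\sigma>\sigma_0$.

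The minimum of $\sigma^3+\sigma^2-\beta\sigma+\gamma$ over $\sigma\ge0$ is $\gamma-\gamma_c$, where
\begin{equation}
\gamma_c=\frac{2(1+3\beta)^{3/2}-2-9\beta}{27}\ \ge0 .
\label{gc}
\end{equation}
If $\gamma\le\gamma_c$, this cubic has three real roots $\sigma_i$, the largest being $\sigma_0\ge0$. For $\sigma>\sigma_0$ we then have
\begin{equation}
(\ln R)''=\frac1{\sigma^2}-\frac1{(1+\sigma)^2}-\sum_{i=1}^3\frac1{(\sigma-\sigma_i)^2}<0,
\end{equation}
and so $\mu>0$.

If $\gamma>\gamma_c$, then $R$ is positive for all $\sigma>0$ and has its minimum at $\sigma_0$. The ratio $R'/R$ vanishes at $\sigma_0$ and at infinity, so it has a maximum in between. It takes a value $\kappa>0$ at the positive roots of
\begin{equation}
\sigma^2(R'-\kappa R)=-\kappa\sigma^5+(3-2\kappa)\sigma^4+[4-\kappa(1-\beta)]\sigma^3+[1-\beta-\kappa(\gamma-\beta)]\sigma^2-\kappa\gamma\sigma-\gamma .
\end{equation}
The number of sign changes in the coefficients is even. Four changes would require both $\kappa<3/2$ and $\kappa(1-\beta)>4$, which is impossible for $\beta\ge0$. By Descartes' rule, $R'/R$ takes each positive value at most twice, counted with multiplicity. A stationary point is therefore nondegenerate, and its value is taken nowhere else. It must be the global maximum. We conclude as follows.

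\begin{quote}
\emph{If $J^2\le\alpha^2\gamma_c$, with $\gamma_c$ given by Eq.~\eqref{gc}, the rotating dyonic black hole cools throughout the expansion. If $J^2>\alpha^2\gamma_c$, every isenthalpic curve has exactly one inversion point, at which the temperature takes its global maximum.}
\end{quote}

In the neutral case $\gamma_c=0$, so any nonzero angular momentum produces an inversion. The value of $\sigma$ at the inversion point depends only on $\beta$ and $\gamma$. By Eq.~\eqref{rotmu}, the inversion curve is then exactly a parabola, $T_{\rm inv}\propto\sqrt{P}$.

\section{Conclusion and discussion}
\label{sec:con}

For static black holes in conformal gravity, the JT inversion condition separates into a function of the Weyl curvature at the horizon and a function of its value at infinity. This structure allowed us to prove that the inversion point, when present, is unique on its isenthalpic curve and is the global minimum of the temperature. The minimum first proposed in Ref.~\cite{GXM} thus survives the correction of the isenthalpic process. It extends to charged and topological black holes with $K>0$ and to all even dimensions. The inversion curves, however, separate cooling from heating in the ordinary way.

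The rotating dyonic black holes behave differently. They invert only above a charge-dependent angular momentum, and their inversion temperature is a maximum. The minimum is therefore a property of static black holes at fixed hair, and does not hold for conformal gravity as a whole.

Our results for $D>4$ concern neutral solutions of Lagrangians that are algebraic in the Weyl tensor. The rotating family has no independent hair, so its static limit is not the fixed-$\Xi$ process. A family with independent hair and angular momentum would be needed to see how the minimum turns into the maximum.

\end{document}
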